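# Limit Laws for the Spectral Skeleton: Koopman Wave Packets of Mixing Return Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Bramburger, Gagnon, Morris and Colbrook used the phase of a riggedDMD wave packet to divide a Poincaré section into bands that the return map nearly permutes. They observed that errors gather where the modulus is small, and asked whether these structures converge as the data and dictionary grow and the smoothing $\varepsilon$ vanishes. We answer this question for mixing maps with summable cumulants and positive spectral density, allowing observational noise. The transition graph converges to a cycle, whether or not the spectrum has a peak. The bands and the low-modulus skeleton do not converge; they equidistribute. Averaged over the phase origin, the error rate of the transport rule is asymptotic to an explicit multiple of $\sqrt\varepsilon$. Moving the observable to the middle of the delay window lowers this rate to $c\varepsilon$, with $c$ independent of the system. For both packets the error enrichment has a universal limit, about $2.31$ for the thresholds used previously. Every nonresonant periodic point eventually lies in the skeleton.

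## 1 Introduction

A coarse model of a chaotic return map consists of a few regions and a rule for moving among them. When both are computed from one time series, it is hard to tell which features belong to the dynamics and which to the computation. Limit theorems can separate the two.

Bramburger, Gagnon, Morris and Colbrook [1] build such models with measure-preserving extended dynamic mode decomposition (mpEDMD) [2] and rigged dynamic mode decomposition (riggedDMD) [3]. Equal arcs of a wave packet's phase define the regions. The set of small modulus is called the *singular skeleton*. For a forced Duffing oscillator, their seven-region rule fails on roughly $6\%$–$9\%$ of retained steps. Failures are $5.08$–$5.20$ times more frequent in the lowest retained modulus decile. These findings are numerical, and convergence of the bands, skeleton and transition graph is left open.

Earlier theory concerns linear objects. Convergence of spectral measures and packets is studied in [2, 3], and approximate eigenfunctions built from long delay windows in [4]. Phase sectors of computed eigenfunctions have been used to describe cycles in [5]. None of these works gives limit laws for the diagnostics of [1].

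We obtain such laws in a joint limit of data size, dictionary size and smoothing. The main step is an asymptotic description of the packet that the algorithm actually returns. With the dictionary of [1], half of the smoothing kernel wraps around to the far end of the delay window. The two resulting edges dominate the transport error. Centering the observable removes them. With $d$ delays, the best error rate in our regime falls from order $\sqrt{\log d/d}$ to order $\log d/d$.

Several tools are classical. Unitary Krylov truncations are described by paraorthogonal polynomials [6, 7], and orthogonal polynomials were applied to delay DMD in [8]. The wrap-around is visible in the shift example of [3], which also uses a symmetric window. Gaussian limits of narrow-band filters go back to Rosenblatt [9], and we use the cumulant method of [10]. The constant for the centered packet is a form of Rice's mean phase speed for Gaussian noise [11]. Our contribution is the edge analysis and the resulting sharp laws for the finite-data algorithm.

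Section 2 fixes the setting. Section 3 states and proves the limit laws. Section 4 discusses their meaning and scope.

## 2 Koopman Spectral Methods

### 2.1 Koopman Structure

Let $F$ be an invertible map preserving a probability measure $\mu$ on $X$. Let $g$ be a real observable of mean zero, and put $y_n=g\circ F^n$ and $c_n=\mathbb E\,y_0y_n$. We make three assumptions.

- **(H1)** $F$ is mixing, and $\mathbb E e^{t|g|}<\infty$ for some $t>0$.
- **(H2)** For every $j\ge2$, $\;C_j:=\sum_{n_2,\dots,n_j}|\operatorname{cum}(y_0,y_{n_2},\dots,y_{n_j})|<\infty$.
- **(H3)** The spectral density $f(t)=\sum_nc_ne^{-int}$ is everywhere positive.

**Remark 1 (examples).** Suppose $F$ is mixing and modelled by a two-sided Young tower with exponential tails. Examples include mixing Axiom A attractors, Benedicks–Carleson Hénon attractors and finite-horizon Sinai billiards. For Hölder $g$, ordered times $n_1\le\dots\le n_j$ and every $b>0$, [12, Theorem 2.3] gives
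$$|\operatorname{Cov}(y_{n_1}\cdots y_{n_l},\,y_{n_{l+1}}\cdots y_{n_j})|\le C_{j,b}(1+n_{l+1}-n_l)^{-b}.$$
Cut the times at their largest gap. A cumulant is a polynomial in moments and vanishes when its arguments form two independent groups. It therefore decays faster than any power of $n_j-n_1$, which proves (H2).

**Remark 2 (noise).** Independent, identically distributed noise is included by taking the product of $F$ with a Bernoulli shift. Centered additive noise with an exponential moment preserves (H1) and (H2), since cumulants add. If it is nonzero, it also forces (H3). State-dependent errors, such as errors in locating a crossing, can be modelled by $y_n=g(x_n,\xi_n)$ with $g$ bounded and uniformly Hölder in $x$. Conditioning on the noise $\xi$ shows that the estimate in Remark 1 still holds.

A *filter* is a series $w(z)=\sum_nw_nz^n$ with summable coefficients. We write $w[y]=\sum_nw_ny_n$, and $\|w\|_r$ for the $\ell^r$ norm of the coefficients. Multiplication by $z$ represents the Koopman operator, and
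$$\mathbb E|w[y]|^2=\int|w(e^{it})|^2f(t)\,\frac{dt}{2\pi}. \tag{2.1}$$
By (H2) and (H3), this is comparable to $\|w\|_2^2$.

Let $Q_n$ be the orthonormal polynomials for (2.1), and let $Q_n^*(z)=z^nQ_n(1/z)$. Their coefficients are real. We use Baxter's theorem in the following form [13, Chapter 5]: if $f>0$ and $\sum|c_n|<\infty$, then $Q_n^*$ converges in $\|\cdot\|_1$ to a series $a(z)=\sum_{j\ge0}a_jz^j$ with $|a(e^{it})|^2f(t)=1$. The variables
$$e_+=\sum_{j\ge0}a_jy_{-j},\qquad e_-=\sum_{j\ge0}a_jy_j$$
are the normalized forward and backward linear prediction errors. Each has variance one. For $\beta=\pm1$, put
$$\Lambda_\beta=\mathbb E|\beta e_+'-e_-'|>0,$$
where $e_+'$ and $e_-'$ are independent and have the laws of $e_+$ and $e_-$.

### 2.2 mpEDMD and riggedDMD

Draw $x_0$ from $\mu$ and let $x_n=F^nx_0$. The data are $N+d$ successive values of $g$, with sample mean $\bar y$. The dictionary is
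$$\Psi=[y_0-\bar y,\dots,y_{d-1}-\bar y].$$
Rescaling the data affects nothing below. Let $G$ and $A$ be the averages of $\Psi(x_n)^*\Psi(x_n)$ and $\Psi(x_n)^*\Psi(x_{n+1})$ over $0\le n<N$. The mpEDMD matrix is $K_{\rm mp}=G^{-1/2}\widehat CG^{1/2}$, where $\widehat C$ is any real orthogonal polar factor of $G^{-1/2}AG^{-1/2}$.

Fix coprime integers $k,m$ with $m\ge3$, and set $\theta=2\pi k/m$ and $\lambda=e^{i\theta}$. A rational kernel has poles $p_j$ with $\sigma=\min_j\operatorname{Im}p_j>0$ and residues $\alpha_j$ with $\sum\alpha_j=1$. Define
$$h(t)=\sum_j\alpha_je^{ip_j|t|},\qquad \kappa=\frac{\|h'\|}{\|h\|},\qquad H(z)=\sum_{n\in\mathbb Z}h(\varepsilon n)\lambda^{-n}z^n,$$
with norms in $L^2(\mathbb R)$. We assume that $h$ is real, as it is for the standard kernels with poles symmetric about the imaginary axis.

Expanding the resolvents in geometric series shows that the packet of [1] is, up to the factor $1/2\pi$, the case $\iota=0$ of
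$$\phi=\Psi\,H(K_{\rm mp})\,\mathbf e_\iota .$$
Here $\mathbf e_0,\dots,\mathbf e_{d-1}$ are the coordinate vectors. We call this the *forward packet*. The *centered packet* has $\iota=D:=\lfloor d/2\rfloor$. It uses the same data and the same matrix.

### 2.3 Transport Diagnostics

Let $\mathbb P_*$ be either $\mu$ or the empirical measure $\mu_N=N^{-1}\sum_{n<N}\delta_{x_n}$, with expectation $\mathbb E_*$. These choices correspond to testing on new data and on the training data. For a phase origin $\chi$, define the bands
$$R_j(\chi)=\Big\{\chi+\tfrac{2\pi(j-1)}m\le\arg\phi<\chi+\tfrac{2\pi j}m\Big\},\qquad j\in\mathbb Z_m,$$
with angles read modulo $2\pi$. Put $\Pi_{ij}(\chi)=\mathbb P_*(Fx\in R_j\mid x\in R_i)$. Let $\mathcal E(\chi)$ be the set of points that violate the rule $R_j\to R_{j+k}$.

Fix $\gamma_1,\gamma_2\in(0,1)$; the values in [1] are $0.05$ and $0.10$. Let $\tau_1$ be the $\gamma_1$-quantile of $|\phi|$. The *skeleton* is $S=\{|\phi|\le\tau_1\}$. With $M=\min(|\phi|,|\phi\circ F|)$, the retained steps are $\mathcal I=\{M>\tau_1\}$. Let $\tau_2$ be the $\gamma_2$-quantile of $M$ on $\mathcal I$, and put $\mathcal L=\{\tau_1<M\le\tau_2\}$. The leakage rates and the enrichment are
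$$L(\chi)=\mathbb P_*(\mathcal E(\chi)\mid\mathcal I),\qquad L_{\rm low}(\chi)=\mathbb P_*(\mathcal E(\chi)\mid\mathcal L),\qquad E_{\rm err}(\chi)=\frac{L_{\rm low}(\chi)}{L(\chi)}.$$
For $m=7$ and $k=3$, $L$ is the quantity $1-p_{+3}$ of [1]. Since the origin is arbitrary, we also consider the averages $\bar L$ and $\bar L_{\rm low}$ over $\chi$.

## 3 Spectral Analysis of Mixing Return Maps

### 3.1 Limit Laws

All limits are taken along a sequence with
$$\varepsilon\to0,\qquad \sigma\varepsilon d\ge4\log(1/\varepsilon),\qquad \frac{d^3}{N\varepsilon^5}\to0. \tag{R}$$
Convergence in probability and the symbols $O_P,o_P$ refer to the choice of $x_0$. Define $t_1,t_2>0$ and $\Gamma$ by
$$e^{-t_1^2}=1-\gamma_1,\qquad e^{-t_2^2}=(1-\gamma_1)(1-\gamma_2),\qquad \Gamma=\frac{m\operatorname{erfc}t_1}{1-\gamma_1}.$$

**Theorem 1.** *Assume (H1)–(H3) and (R). For either choice of $\mathbb P_*$, the following hold in probability.*

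*(a) For both packets, $\Pi_{ij}(\chi)\to\mathbf 1_{\{j=i+k\}}$, uniformly in $\chi$.*

*(b) For both packets and every measurable set $B\subset X$,*
$$\sup_\chi\Big|\mathbb P_*(B\cap R_j(\chi))-\frac{\mu(B)}m\Big|\to0,\qquad \mathbb P_*(B\cap S)\to\gamma_1\mu(B).$$
*The same holds with $F^{-D}B$ in place of $B$.*

*(c) There is a data-dependent sign $\beta$ such that*
$$\frac{\bar L}{\Lambda_\beta\sqrt\varepsilon}\to\frac{\Gamma}{\pi^{3/2}\|h\|}\quad\text{(forward)},\qquad \frac{\bar L}{\varepsilon}\to\frac{\kappa\Gamma}{2\pi}\quad\text{(centered)}.$$

*(d) For both packets,*
$$\frac{\bar L_{\rm low}}{\bar L}\to E_\infty:=\frac{\operatorname{erf}t_2-\operatorname{erf}t_1}{\gamma_2\operatorname{erfc}t_1}.$$

*(e) For the forward packet, $\inf_\chi L(\chi)/\varepsilon\to\infty$. For the centered packet, $L(\chi)/\varepsilon\to\kappa\Gamma/2\pi$ in $L^1(d\chi)$, and $E_{\rm err}(\chi)\to E_\infty$ in $d\chi$-measure.*

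By (b), the measure of the symmetric difference between a band and any fixed set is asymptotically at least $1/m$. For the skeleton it is at least $\min(\gamma_1,1-\gamma_1)$. Thus no subsequence of these sets converges in measure. The last clause of (b) gives the same conclusion when the centered packet is assigned to the midpoint of its window.

For the thresholds of [1], $t_1\approx0.2265$, $t_2\approx0.3958$ and $E_\infty\approx2.31$. The second-order kernel with poles $\pm\frac13+i$ has
$$h(t)=e^{-|t|}\big(\cos\tfrac t3+3\sin\tfrac{|t|}3\big),\qquad \|h\|^2=\tfrac{23}{10},\qquad \|h'\|^2=\tfrac59 .$$
With this kernel, a centered seven-band rule has $\bar L/\varepsilon\to0.43\ldots$ for every admissible system. Finally, the smallest $\varepsilon$ allowed by (R) has order $\log d/d$, which gives the comparison stated in the introduction.

### 3.2 Wave Packets

Let $\mathcal P_d$ be the polynomials of degree below $d$, with the inner product (2.1). Let $\mathcal P_{d-1}$ be the subspace of degree below $d-1$. The unit normals to $\mathcal P_{d-1}$ and $z\mathcal P_{d-1}$ in $\mathcal P_d$ are $Q_{d-1}$ and $Q_{d-1}^*$. For $\beta=\pm1$, we can therefore define a unitary operator $U=U_\beta$ on $\mathcal P_d$ by
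$$Up=zp\quad(p\in\mathcal P_{d-1}),\qquad UQ_{d-1}=\beta Q_{d-1}^*.$$
Lemma 3 will show that $K_{\rm mp}$ is close to one of these two operators.

Set
$$\nabla=\lambda^{-1}z-1,\qquad \nu=\frac{\sqrt\varepsilon}{\|h\|\sqrt{f(\theta)}},\qquad v=\nu H(U)z^\iota,\qquad w=\frac{\nabla v}{s},$$
where $s=\sqrt\varepsilon$ for the forward packet and $s=\varepsilon$ for the centered packet. Split $H=H^++H^-$ into the terms with $n\ge0$ and $n<0$.

Call a sequence of filters $p$ *narrow* if $\|p\|_2$ is bounded and $\|\nabla p\|_2\to0$. The measures $|p(e^{it})|^2dt$ then concentrate at $\theta$. Hence $\|p\|_\infty\le\int|p(e^{it})|\,dt/2\pi\to0$. Also, multiplying $p$ by a fixed continuous function is asymptotically the same, in $\|\cdot\|_2$, as multiplying by its value at $\lambda$.

**Lemma 2.** *For both packets and both signs, $\|\nabla v\|_1=O(\sqrt\varepsilon)$. With errors measured in $\|\cdot\|_2$, the centered packet satisfies*
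$$v=\nu z^DH+o(\varepsilon), \tag{3.1}$$
*and the forward packet satisfies*
$$v=\nu\,(H^++\omega z^dH^-)+o(1),\qquad w=\frac{u}{\|h\|}\big(\beta z^da(1/z)-a(z)\big)+o(1). \tag{3.2}$$
*Here $\omega=\beta a(\bar\lambda)/a(\lambda)$ and $u=1/(a(\lambda)\sqrt{f(\theta)})$ have modulus one.*

*Proof.* We have $h(0)=1$, and $|h|+|h'|+|h''|\le Ce^{-\sigma|t|}$ for $t\ne0$. Taking differences of coefficients gives
$$\|H^\pm\|_2=O(\varepsilon^{-1/2}),\qquad\|\nabla H^\pm\|_1=O(1),\qquad\|\nabla H^\pm\pm1\|_2=O(\sqrt\varepsilon). \tag{3.3}$$

The identity $U^nz^\iota=z^{n+\iota}$ holds whenever $0\le n+\iota<d$. Write
$$H(U)z^D=z^DH+T,\qquad H^+(U)1=H^++T'.$$
Only indices $|n|\ge d/2$ contribute to $T$ and $T'$. Each $U^nz^\iota$ has bounded $\ell^2$ norm and at most $d$ coefficients. By (R), both remainders have $\ell^2$ norm $O(\varepsilon^{-1}e^{-\sigma\varepsilon d/2})=O(\varepsilon)$ and $\ell^1$ norm $O(\sqrt d\,\varepsilon^{-1}e^{-\sigma\varepsilon d/2})=o(1)$. This proves the claims for the centered packet.

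It remains to compute $H^-(U)1$. Since $h$ is real,
$$H^-=\sum_j\bar\alpha_jP_j,\qquad P_j(z)=\frac{\zeta_j}{z-\zeta_j}=\sum_{n\ge1}\zeta_j^nz^{-n},\qquad \zeta_j=\lambda e^{-i\varepsilon\bar p_j}.$$
Here $|\zeta_j|\le e^{-\sigma\varepsilon}$ and $\zeta_j-\lambda=O(\varepsilon)$. Consequently $\|P_j\|_2=O(\varepsilon^{-1/2})$ and $\|\nabla P_j\|_1=O(1)$.

The operator $U$ is multiplication by $z$ modulo the degree-$d$ polynomial $q=zQ_{d-1}-\beta Q_{d-1}^*$. For $|\zeta|<1$ this gives
$$(U-\zeta)\,\frac{q(\zeta)-q(z)}{z-\zeta}=q(\zeta)\cdot1 .$$
Since $U-\zeta$ is invertible, $q(\zeta)\neq0$, and we obtain the exact formula
$$H^-(U)1=\sum_j\bar\alpha_jP_j(z)\Big(1-\frac{q(z)}{q(\zeta_j)}\Big). \tag{3.4}$$

By Baxter's theorem, $q=z^da(1/z)-\beta a(z)+o(1)$ in $\|\cdot\|_1$. Moreover,
$$|\zeta_jQ_{d-1}(\zeta_j)|\le\|Q_{d-1}^*-a\|_1+\sum_{l<d}|a_l|e^{-\sigma\varepsilon(d-l)}\to0,$$
so $q(\zeta_j)\to-\beta a(\lambda)\ne0$. Each bracket in (3.4) therefore equals
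$$\Theta(z)=1+\frac{\beta z^da(1/z)-a(z)}{a(\lambda)}$$
up to $o(1)$ in $\|\cdot\|_1$, and $\|\Theta\|_1=O(1)$.

Now use (3.3) and the inequality $\|pp'\|_r\le\|p\|_r\|p'\|_1$. They give $\|\nabla H(U)1\|_1=O(1)$ and, in $\|\cdot\|_2$,
$$H(U)1=H^++\Theta H^-+o(\varepsilon^{-1/2}),\qquad \nabla H(U)1=\Theta-1+o(1).$$
The second identity is the formula for $w$. In the first, $\sqrt\varepsilon H^-$ is narrow, so $a(z)$ and $a(1/z)$ may be replaced by $a(\lambda)$ and $a(\bar\lambda)$. This replaces $\Theta$ by $\omega z^d$. ∎

Formula (3.2) explains the slow rate. The backward half of the kernel reappears at lag $d$. At each step, one prediction error enters the packet and another leaves it, each with weight of order $\sqrt\varepsilon$.

We next pass to finite data. Write the normalized computed packet as
$$Z:=\nu\phi=\hat v[y]-\bar y\,\hat v(1),\qquad \hat v\in\mathcal P_d .$$

**Lemma 3.** *There is a data-dependent sign $\beta$ for which $\|\hat v-v\|_1=o_P(\varepsilon)$. For this sign,*
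$$\max_{0\le n\le d}\mathbb E_*\big|(Z-v[y])\circ F^n\big|^2=o_P(\varepsilon^2). \tag{3.5}$$

*Proof.* By (H2), each sample mean of $y_{n+i}y_{n+j}$ has variance at most $(C_4+2C_2^2)/N$. Each sample mean of $y_{n+i}$ has variance at most $C_2/N$. Passing through the Frobenius norm, we find that $G$ and $A$ are within $\delta=O_P(d/\sqrt N)$ of their population versions $G_\mu$ and $A_\mu$ in operator norm.

The spectrum of $G_\mu$ lies in $[\min f,\max f]$. Thus $G^{\pm1/2}$ is within $O(\delta)$ of $G_\mu^{\pm1/2}$, and $\widehat J=G^{-1/2}AG^{-1/2}$ is within $O(\delta)$ of its population version $J$.

In orthonormal coordinates, $J$ is the compression of multiplication by $z$ to $\mathcal P_d$. It is a contraction and is isometric on $\mathcal P_{d-1}$. For a unit vector $p$ in this hyperplane, $J^*Jp=p$, and so
$$\|(|\widehat J|-I)p\|=\|(|\widehat J|+I)^{-1}(\widehat J^*\widehat J-I)p\|=O(\delta).$$
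Since $\widehat J=\widehat C|\widehat J|$, it follows that $\widehat Cp=Jp+O(\delta)$.

By orthogonality, $\widehat CQ_{d-1}$ has a component of size $O(\delta)$ in $z\mathcal P_{d-1}$. It is a real unit vector, so it lies within $O(\delta)$ of $\beta Q_{d-1}^*$ for one sign $\beta$. Hence $\|\widehat C-U_\beta\|=O(\delta)$, and
$$\|H(\widehat C)-H(U_\beta)\|\le O(\delta)\sum_n|n|\,|h(\varepsilon n)|=O(\delta\varepsilon^{-2}).$$
Returning to dictionary coordinates adds an error $O(\delta/\varepsilon)$. Therefore
$$\|\hat v-v\|_1\le\sqrt d\,\|\hat v-v\|_2=O_P\big(d^{3/2}\varepsilon^{-3/2}N^{-1/2}\big)=o_P(\varepsilon).$$

For (3.5), apply Minkowski's inequality and $\max_{j\le2d}\mathbb E_*y_j^2=O_P(1)$. The constant term is negligible because $\bar y=O_P(N^{-1/2})$ and $|\hat v(1)|\le\|\nabla\hat v\|_1/|\lambda-1|=O_P(\sqrt\varepsilon)$. ∎

From now on we argue for each fixed sign, and apply the conclusion on the event that the data select it.

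### 3.3 Phase and Modulus

Put
$$Z^{(n)}=\lambda^{-n}Z\circ F^n,\qquad W=\frac{Z^{(1)}-Z}{s}.$$
Let $\mathcal Z,\mathcal Z'$ be independent circular complex Gaussians with $\mathbb E|\mathcal Z|^2=\mathbb E|\mathcal Z'|^2=1$. The modulus $|\mathcal Z|$ has density $2te^{-t^2}$, and the phase is uniform and independent of it.

**Lemma 4.** *The law of $(Z,W)$ under $\mathbb P_*$ converges weakly, in probability, to that of $(\mathcal Z,\mathcal W)$, and $\mathbb E_*|W|^2=O_P(1)$. Here $\mathcal W$ is independent of $\mathcal Z$, and*
$$\mathcal W=\frac{u(\beta e_+'-e_-')}{\|h\|}\quad\text{(forward)},\qquad \mathcal W=\kappa\mathcal Z'\quad\text{(centered)}.$$
*For fixed $T\in(0,1)$ and $\ell=\lfloor T/\varepsilon\rfloor$, the pair $(Z,Z^{(\ell)})$ converges in the same sense to $(\mathcal Z,\rho\mathcal Z+\sqrt{1-\rho^2}\,\mathcal Z')$. The correlation $\rho=\rho(T)$ is real, and as $T\to0$,*
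$$1-\rho^2\sim\frac{2T}{\|h\|^2}\quad\text{(forward)},\qquad 1-\rho^2\sim\kappa^2T^2\quad\text{(centered)}. \tag{3.6}$$

*Proof.* By (3.5), we may replace $Z$ by $v[y]$ and $W$ by $w[y]$. We first work under $\mu$.

Multilinearity, stationarity and the Cauchy–Schwarz inequality give
$$|\operatorname{cum}(p_1[y],\dots,p_j[y])|\le C_j\|p_1\|_2\|p_2\|_2\prod_{i\ge3}\|p_i\|_\infty \tag{3.7}$$
for any filters $p_i$. Thus errors $o(1)$ in $\|\cdot\|_2$ do not change limiting moments. A cumulant of order at least three tends to zero if one filter is narrow and the others are bounded in $\|\cdot\|_2$.

For narrow $p$ and $p'$, concentration at $\lambda$ gives
$$\mathbb E\,p[y]\overline{p'[y]}=f(\theta)\langle p,p'\rangle_{\ell^2}+o(1),\qquad \mathbb E\,p[y]p'[y]\to0.$$
The second limit uses $\lambda\ne\bar\lambda$. Narrow filters therefore have jointly circular Gaussian limits whenever their inner products converge. By Lemma 2, $v$ is narrow.

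*Centered packet.* The filter $w$ is also narrow. Indeed, the second differences of $h(\varepsilon n)$ are $O(\varepsilon^2e^{-\sigma\varepsilon|n|})$, except at $n=0$, where they are $O(\varepsilon)$. Riemann sums and (3.1) give
$$f(\theta)\|v\|_2^2\to1,\qquad f(\theta)\|w\|_2^2\to\kappa^2,\qquad f(\theta)\langle v,w\rangle\to-\|h\|^{-2}\int_{\mathbb R}hh'=0 .$$
They also give $\rho(T)=\|h\|^{-2}\int_{\mathbb R}h(t)h(t+T)\,dt$. Hence
$$1-\rho=\frac{\|h(\cdot+T)-h\|^2}{2\|h\|^2}\sim\frac{\kappa^2T^2}2 .$$

*Forward packet.* The two parts of $v$ in (3.2) concentrate at opposite ends of the window. Since $\varepsilon d\to\infty$, they are asymptotically orthogonal, even after a shift by $\ell$. Thus $f(\theta)\|v\|_2^2\to1$ and
$$\rho(T)=\frac2{\|h\|^2}\int_0^\infty h(t)h(t+T)\,dt=1-\frac T{\|h\|^2}+o(T).$$

Up to $o(1)$ in $L^2$, $w[y]$ equals $u(\beta e_+\circ F^d-e_-)/\|h\|$. The covariance of $v[y]$ with either prediction error is at most $C_2\|v\|_\infty\|a\|_1\to0$. Higher cumulants containing $v[y]$ or its conjugate tend to zero by (3.7). Cumulants containing both $e_+\circ F^d$ and $e_-$ tend to zero by (H2) and dominated convergence. The three variables are therefore independent in the limit.

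All the limit laws have an exponential moment, by (H1) and $\|a\|_1<\infty$. They are determined by their moments, which proves the lemma under $\mu$.

*Empirical measure.* Let $V$ be a fixed monomial in $v[y]$, $w[y]$, $v[y]\circ F^\ell$ and their conjugates. It depends only on $y_0,\dots,y_{2d}$, and its variance is bounded by (3.7).

Expand $\operatorname{Cov}(V,V\circ F^n)$ in cumulants, for $|n|\ge3d$. Every term has a factor joining the two windows. For this factor, (3.7) holds with $C_j$ replaced by the part of its series over index sets of diameter at least $d$. That part tends to zero, and the other factors are bounded.

The $\mu_N$-average of $V$ thus has variance $O(d/N)+o(1)$. All empirical moments converge in probability, and the method of moments applies along almost surely convergent subsequences. ∎

### 3.4 Symbolic Dynamics

We now prove Theorem 1. Measure $M$, $\tau_1$ and $\tau_2$ in the units of $Z$. Since $|M-|Z||\le s|W|$, Lemma 4 gives
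$$\tau_1\to t_1,\qquad\tau_2\to t_2,\qquad\mathbb P_*(\mathcal I)\to1-\gamma_1,\qquad\mathbb P_*(\mathcal L)\to(1-\gamma_1)\gamma_2 . \tag{3.8}$$
Multiplication by $\lambda$ advances each phase sector by $k$. The rule therefore fails exactly when $Z$ and $Z^{(1)}$ lie in different sectors. Their phase difference is
$$r=\arg(1+sW/Z)\in[-\pi,\pi).$$
We will also use that $\mathbb P_*$ and its image under $F^n$ differ by at most $n/N$ in total variation.

*Proof of (a).* By Lemma 4, $r\to0$ in $\mathbb P_*$-probability. The law of $\arg Z$ converges to the uniform law, hence uniformly over arcs. A failure requires $\arg Z$ to lie within $|r|$ of a band boundary. Thus $\mathbb P_*(\mathcal E(\chi))\to0$ and $\mathbb P_*(R_j(\chi))\to1/m$, uniformly in $\chi$. ∎

*Proof of (b).* We use the standard fact that asymptotically invariant sets of an ergodic map equidistribute. Let $I$ be the indicator of $R_j(\chi)$ or of $S$. Then $\mathbb P_*(I\ne I\circ F^m)\to0$, uniformly in $\chi$. For a band, this follows from the proof of (a), since $m$ successful steps return to the same band. For $S$, it follows from Lemma 4 and (3.8).

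For fixed $n$, we may therefore replace $\mathbf 1_B$ in $\mathbb E_*[\mathbf 1_BI]$ by its average over $n$ iterates of $F^m$, at a cost $o_P(1)$. This gives
$$\big|\mathbb E_*[\mathbf 1_BI]-\mu(B)\mathbb E_*I\big|\le\mathbb E_*\Big|\frac1n\sum_{l<n}\mathbf 1_B\circ F^{ml}-\mu(B)\Big|+o_P(1).$$
The mean of the first term on the right is an $L^1(\mu)$ norm. It tends to zero as $n\to\infty$, because $F^m$ is ergodic. This norm is unchanged when $B$ is replaced by $F^{-D}B$. Finally, $\mathbb E_*I$ tends to $1/m$ or $\gamma_1$. ∎

*Proof of (c) and (d).* Let $\mathcal C$ be $\mathcal I$ or $\mathcal L$. Its limiting modulus range is $(t_1,t')$, with $t'=\infty$ or $t'=t_2$, respectively.

Two phases differing by $r$ are separated for a fraction $\min(1,m|r|/2\pi)$ of origins. For every complex $x\neq-1$,
$$\Big|\min\Big(1,\frac m{2\pi}|\arg(1+x)|\Big)-\frac m{2\pi}|\operatorname{Im}x|\Big|\le C|x|^2 .$$
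This is Taylor's theorem for small $x$, and is immediate otherwise.

On $\mathcal C$ we have $|Z|>\tau_1$, and $\mathbb E_*|W|^2=O_P(1)$. These bounds control the error term at $x=sW/Z$ and give uniform integrability. Lemma 4 and (3.8) now yield
$$\frac1s\int_0^{2\pi}\mathbb P_*(\mathcal E(\chi)\cap\mathcal C)\,\frac{d\chi}{2\pi}\to\frac m{2\pi}\,\mathbb E\Big[\Big|\operatorname{Im}\frac{\mathcal W}{\mathcal Z}\Big|;\ t_1<|\mathcal Z|<t'\Big].$$
Averaging over the phase of $\mathcal Z$ gives the factor $2/\pi$. The limit therefore equals
$$\frac m{2\pi}\cdot\frac2\pi\,\mathbb E|\mathcal W|\int_{t_1}^{t'}2e^{-t^2}dt=\frac{m\,\mathbb E|\mathcal W|}{\pi^{3/2}}\,(\operatorname{erf}t'-\operatorname{erf}t_1). \tag{3.9}$$

We have $\mathbb E|\mathcal W|=\Lambda_\beta/\|h\|$ for the forward packet and $\mathbb E|\mathcal W|=\kappa\sqrt\pi/2$ for the centered packet. Dividing by the probabilities in (3.8) proves (c). In the ratio $\bar L_{\rm low}/\bar L$, both $s$ and $\mathbb E|\mathcal W|$ cancel, which proves (d). ∎

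*Proof of (e).* We first bound the failures from below at every origin. Fix small $\eta,T>0$ and put $\ell=\lfloor T/\varepsilon\rfloor$. Consider a point at which

1. $t_1+\eta<|Z|<t'-\eta$;
2. $Z$ and $Z^{(\ell)}$ lie in different sectors;
3. $\max_{n\le\ell}|Z^{(n)}-Z|\le\eta/2$.

Once the thresholds are within $\eta/2$ of their limits, one of the first $\ell$ steps from such a point lies in $\mathcal E(\chi)\cap\mathcal C$.

By Lemma 4, the probability of conditions 1 and 2 tends to a number $b(T,\eta)$. The limit law is rotation invariant, so $b$ does not depend on $\chi$ and the convergence is uniform in $\chi$. We may thus compute $b$ by averaging over origins. The calculation leading to (3.9), with increment $\rho^{-1}\sqrt{1-\rho^2}\,\mathcal Z'$, gives
$$b(T,\eta)\sim\sqrt{1-\rho(T)^2}\;\frac m{2\pi}\big(\operatorname{erf}(t'-\eta)-\operatorname{erf}(t_1+\eta)\big)\qquad(T\to0).$$

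To control condition 3, note that
$$\|(\lambda^{-n}z^n-1)v\|_2\le\Big\|\sum_{j<n}\lambda^{-j}z^j\Big\|_2\|\nabla v\|_1\le C\sqrt{\varepsilon n}.$$
By (3.7), the corresponding increments of $\lambda^{-n}v[y]\circ F^n$ obey the same bound in $L^4(\mu)$. Each interval $[0,n]$ with $n\le\ell$ is a union of at most one dyadic block of each length. The maximal increment therefore has $L^4$ norm at most
$$C\sum_{2^i\le\ell}(\ell2^{-i})^{1/4}(\varepsilon2^i)^{1/2}\le C\sqrt T .$$
By (3.5), replacing $v[y]$ by $Z$ changes this maximum by $o_P(1)$ in $L^2(\mathbb P_*)$. Condition 3 thus fails with $\mathbb P_*$-probability at most $Y+o_P(1)$, where $Y\ge0$ does not depend on $\chi$ and $\mathbb EY\le CT^2\eta^{-4}$.

A union bound over the $\ell$ steps costs $O(\ell^2/N)=o(1)$ and gives
$$\inf_\chi\frac{\mathbb P_*(\mathcal E(\chi)\cap\mathcal C)}\varepsilon\ge\frac{b(T,\eta)-Y-o_P(1)}T. \tag{3.10}$$
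After the limit (R), let $T\to0$ and then $\eta\to0$. The term $Y/T$ is negligible by Markov's inequality. For the forward packet, (3.6) shows that $b/T\to\infty$, which proves the first claim.

For the centered packet, put $X(\chi)=\mathbb P_*(\mathcal E(\chi)\cap\mathcal C)/\varepsilon$. Then (3.6) and (3.10) give
$$\inf_\chi X(\chi)\ge c-o_P(1),\qquad c=\frac{m\kappa}{2\pi}(\operatorname{erf}t'-\operatorname{erf}t_1).$$
By (3.9), the average of $X$ tends to the same constant $c$. The identity $|X-c|=(X-c)+2(c-X)_+$ now gives convergence in $L^1(d\chi)$. Taking $\mathcal C=\mathcal I$ and $\mathcal C=\mathcal L$ completes the proof. ∎

### 3.5 Periodic Orbits

Although the skeleton spreads through the section, certain points remain in it.

**Proposition 5.** *Assume (H1)–(H3) and (R). Let $x$ be a point for which the sums $s_n=\sum_{j<n}\lambda^{-j}g(F^jx)$ are bounded. For both packets, $Z(x)=O_P(\sqrt\varepsilon)$. Hence $x\in S$ with probability tending to one.*

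*Proof.* Summation by parts gives
$$\Big|\sum_n\hat v_n\,g(F^nx)\Big|\le\|\nabla\hat v\|_1\sup_n|s_n|.$$
By Lemmas 2 and 3, $\|\nabla\hat v\|_1=O_P(\sqrt\varepsilon)$. The term $\bar y\,\hat v(1)$ is smaller, while $\tau_1\to t_1>0$. ∎

If $x$ has period $P$ and $m\nmid P$, the contributions of successive periods to $s_n$ form a geometric series with ratio $\lambda^{-P}\ne1$. The proposition therefore applies. For Hölder $g$, it also applies to every point whose orbit approaches such a cycle exponentially.

This offers an explanation for the troughs reported in [1]. They lie near a fixed point and its preimage for $m=3$, and near period-three orbits for $m=8$. In each case the period is not a multiple of $m$.

## 4 Discussion

For the systems considered here, the convergence question of [1] has a split answer. The transition graph and the enrichment converge, and the leakage has an exact asymptotic rate. The regions and the skeleton equidistribute. This loss of geometry is unavoidable: a limiting partition that was permuted exactly would give a Koopman eigenfunction with eigenvalue $\lambda$, contradicting mixing. Geometry read from a packet should therefore be attached to a fixed smoothing scale.

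The theorem also supplies a baseline. A bounded sequence of independent random variables with a common nondegenerate law satisfies (H1)–(H3) after centering. In the limit (R), it yields a seven-band rule with accuracy tending to one and averaged enrichment tending to $2.31$. High accuracy and enrichment above one do not, by themselves, demonstrate dynamical structure.

The Duffing values $5.08$–$5.20$ in [1] were obtained with $d=20$ and $1\le\varepsilon d\le5$, outside (R). They do not conflict with Theorem 1. If that system satisfies our hypotheses, its averaged enrichment must approach $2.31$ under refinement.

The practical change is small. Replacing $\mathbf e_0$ by $\mathbf e_{\lfloor d/2\rfloor}$ lowers the leakage from order $\sqrt\varepsilon$ to order $\varepsilon$ at no extra cost. By part (e), no choice of origin lets the forward packet match this rate. The limiting constant for the centered packet is also unaffected by the noise level.

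Some questions remain. We have not verified (H1)–(H3) for the Rössler, Kuramoto–Sivashinsky or Duffing parameters of [1], and we report no computations. The sample size in (R) is sufficient but not optimized. The forward constant is proved only after averaging over origins, and the centered constant for all origins outside a set of vanishing measure. Obtaining both at every prescribed origin appears to require a local limit theorem for the packet.
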